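\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cD}{\mathcal{D}}
\def \oD {\mathrm{oD}}
\def \oDD {\mathrm{o\Delta}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short construction of $\oDD$]{A short construction of the $\oDD$ deformations of Schwarz' D surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Weber on the 2-parameter
family $\oDD$ of embedded triply periodic minimal surfaces of genus 3. A change
of variable due to Richelot turns the period problem into the equality of two
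averages, one increasing and one decreasing. Besides existence, this shows that
the solution is unique, as Chen and Weber conjectured, and that it is real
analytic in the two parameters.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the family $\oDD$ of triply periodic minimal surfaces
(TPMS) constructed by Chen and Weber~\cite{CW}. Its members have genus three
and are orthorhombic deformations of Schwarz' D surface, yet they lie outside
the 5-dimensional family of Meeks~\cite{Meeks}. Our aim is to derive their
existence from an elementary monotonicity.

\medskip

We first recall the setting. Let $S$ be an embedded minimal hexagon with right
angles in a box $[-A,A]\times[-B,B]\times[0,1]$, meeting each face of the box
in exactly one of its edges. Suppose that the bottom and top edges are the
segments $[-A,A]\times\{0\}\times\{0\}$ and $\{0\}\times[-B,B]\times\{1\}$, and
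that $S$ is orthogonal to the four lateral faces. Repeated reflection in these
faces produces an embedded surface in the slab $0\le z\le1$, bounded by straight
lines. Half-turns about the lines continue it, slab by slab, to an embedded
TPMS. Following~\cite{CW}, we write $\cD$ for the class of these TPMS. Its
classical members form the 2-parameter family $\oD$, whose hexagons contain the
vertical axis of the box.

\begin{theorem}[Chen--Weber]\label{thm:main}
The class $\cD$ contains a continuous 2-parameter family $\oDD$ of surfaces
without vertical straight lines.
\end{theorem}

The conformal type of $S$ is described by three numbers $1<a\le b<t$, which are
subject to one period condition. The case $a=b$ is $\oD$. We obtain
Theorem~\ref{thm:main} from a complete description of the other case.

\begin{theorem}\label{thm:unique}
For every pair $1<a<b$, exactly one $t>b$ satisfies the period condition. This
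$t$ is a real analytic function of $(a,b)$.
\end{theorem}

\medskip

Let us compare this with earlier work. For large $A$ and $B$, the surfaces come
from the node opening construction of Traizet~\cite{Traizet}, and
Chen~\cite{Chen} followed some of them numerically to the classical family. The
existence of $t$ for all $a<b$ is proved in~\cite[Section~4]{CW} by the
intermediate value theorem. That proof examines eight period integrals in the
two limits $t\to b$ and $t\to\infty$. The second limit requires a cancellation
of logarithmic terms and a separate inequality between elliptic integrals. The
argument does not address how $t$ depends on $(a,b)$, and uniqueness is left
there as a conjecture. We know of no later proof of it.

We keep the Weierstrass data and the period condition of~\cite{CW}, but read the
condition as an equality $m_+=m_-$ of two centers of mass. Each mass is spread
over two intervals. Folding the two intervals into one, we find numbers
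$0<q<1<r<p$ such that $m_+$ is an average over $(q,r)$ and $m_-$ is an average
over $(1,p)$. Only $q$ depends on $t$, and it runs from $0$ to $1$. The sign
change of $m_+-m_-$ can now be read from the positions of the intervals, and
Chebyshev's covariance inequality shows that it happens only once.

The folding is an instance of Richelot's transformation of genus two
integrals~\cite{Richelot}; see Bost and Mestre~\cite{BM} for a modern account.
Braden, D'Avanzo and Enolski~\cite{BDE} used that transformation to solve a
period constraint for monopoles numerically. We prove the case we need directly,
and no result of the papers cited enters our proofs.

\medskip

The plan is as follows. Section~\ref{sec:period} sets up the period condition
and shows that its solutions with $a<b$ are surfaces in $\cD$ without vertical
lines. Section~\ref{sec:fold} folds the period integrals.
Section~\ref{sec:exist} proves the two theorems.

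\section{Weierstrass Data and the Period Condition}
\label{sec:period}

Fix $1<a<b<t$. In~\cite{CW} the vertices of the hexagon sit at
$\zeta=-t,-a,-1,1,b,t$. We prefer the coordinate $w=(b-\zeta)/(a+\zeta)$, in
which they sit at $-q_2,\infty,p_2,p_1,0,-q_1$, where
\[
  p_1=\frac{b-1}{a+1}<p_2=\frac{b+1}{a-1},\qquad
  q_1=\frac{t-b}{t+a}<q_2=\frac{t+b}{t-a}.
\]
The positive numbers
\begin{equation}\label{eq:pqr}
  p=\sqrt{p_1p_2}=\sqrt{\frac{b^2-1}{a^2-1}},\qquad
  q=\sqrt{q_1q_2}=\sqrt{\frac{t^2-b^2}{t^2-a^2}},\qquad
  r=\frac ba
\end{equation}
satisfy $0<q<1<r<p$. Put
\begin{equation}\label{eq:fg}
\begin{aligned}
  f(w)&:=(w-p_1)(w-p_2)=\frac{a^2(w-r)^2-(w+1)^2}{a^2-1},\\
  g(w)&:=(w+q_1)(w+q_2)=\frac{t^2(w+1)^2-a^2(w-r)^2}{t^2-a^2}.
\end{aligned}
\end{equation}

Let $H$ be the closed upper half plane, including $\infty$. For $\rho>0$ we take
on $H$ the Gauss map and the height differential
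\[
  G=\sqrt{w/\rho},\qquad dh=\frac{c\,dw}{\sqrt{f(w)g(w)}},
\]
with both roots positive on $(0,p_1)$. The Schwarz--Christoffel map $h$ takes
$H$ onto a rectangle. We choose $c>0$ and the constant of integration so that
$\re h=0$ on the side $[-q_2,-q_1]$ and $\re h=1$ on the opposite side
$[p_1,p_2]$. Define
\[
  X=(X_1,X_2,X_3)=\re\int^w(\omega_1,\omega_2,\omega_3)
  =\re\int^w\Big(\frac{G^{-1}-G}{2},\ i\,\frac{G^{-1}+G}{2},\ 1\Big)\,dh,
\]
with $X_3=\re h$, and let $S=X(H)$. Near a vertex $e$, the coordinate
$\sqrt{w-e}$ (or $1/\sqrt w$ if $e=\infty$) turns $H$ into a quadrant. In this
coordinate, and in the coordinate $w$ at all other points, $G\,dh$ and $dh/G$
are holomorphic without common zero. So $S$ is an immersed minimal hexagon with
right angles.

Write $G=|G|e^{i\theta}$ with $0\le\theta\le\pi/2$. Each level set of $X_3$ is a
single segment $h=\mathrm{const}+i\sigma$ across the rectangle, and along it
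\begin{equation}\label{eq:level}
  (dX_1,dX_2)=\tfrac12\big(|G|+|G|^{-1}\big)(\sin\theta,-\cos\theta)\,d\sigma .
\end{equation}

On an edge of $H$, each $\omega_j$ is imaginary or real. In the first case $X_j$
is constant on the edge, and in the second its normal derivative vanishes. After
a horizontal translation, the constant coordinates are as follows.
\[
\begin{array}{c|c|c|l}
  \text{edge} & G & dh/dw & \text{constant coordinates}\\ \hline
  {[-\infty,-q_2]} & i\R_+ & -\R_+  & X_1=A\\
  {[-q_2,-q_1]}    & i\R_+ & -i\R_+ & X_2=y_0,\ X_3=0\\
  {[-q_1,0]}       & i\R_+ & \R_+   & X_1=-A\\
  {[0,p_1]}        & \R_+  & \R_+   & X_2=B\\
  {[p_1,p_2]}      & \R_+  & i\R_+  & X_1=x_0,\ X_3=1\\
  {[p_2,\infty]}   & \R_+  & -\R_+  & X_2=-B
\end{array}
\]
By~\eqref{eq:level}, the second and fifth edges are straight segments of lengths
$2A>0$ and $2B>0$. Along the other four, $S$ is orthogonal to the plane named in
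the table. The period problem is to arrange that $x_0=y_0=0$.

\medskip

To express it, let
\[
  \Gamma_+=(0,p_1)\cup(p_2,\infty),\qquad
  \Gamma_-=(-\infty,-q_2)\cup(-q_1,0),
\]
and introduce the averages
\[
  m_\pm=\frac{\int_{\Gamma_\pm}|w|\,d\mu}{\int_{\Gamma_\pm}d\mu},
  \qquad d\mu=\frac{|dw|}{\sqrt{|wf(w)g(w)|}} .
\]

\begin{proposition}\label{prop:period}
We have $x_0=y_0=0$ if and only if $m_+=\rho=m_-$.
\end{proposition}

\begin{proof}
The table gives $x_0+A=\int_0^{p_1}\omega_1$ and
$A-x_0=\int_{p_2}^\infty\omega_1$. Since $dh$ has opposite signs on these two
edges, subtraction yields
\[
  4x_0=\int_{\Gamma_+}\big(|G|^{-1}-|G|\big)|dh|
  =\frac{c}{\sqrt\rho}\int_{\Gamma_+}(\rho-|w|)\,d\mu .
\]
Likewise $y_0+B=\int_{-\infty}^{-q_2}\omega_2$ and
$B-y_0=\int_{-q_1}^0\omega_2$ show that $-4y_0$ is the same integral taken over
$\Gamma_-$.
\end{proof}

As $\rho$ is free, the \emph{period condition} on $(a,b,t)$ is
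\begin{equation}\label{eq:period}
  m_+=m_- .
\end{equation}
In the notation of~\cite{CW}, $m_+$ is $(I_2+I_4)/(J_2+J_4)$ and $m_-$ is
$(I_1+I_5)/(J_1+J_5)$, with their L\'opez--Ros factor set to $1$.
So~\eqref{eq:period} is their equation $Q=0$.

\begin{remark}
If we allow $a=b$, then $p=q=1$. The inversion $w\mapsto1/w$ then preserves
$\Gamma_\pm$ and exchanges $d\mu$ with $|w|\,d\mu$, so $m_+=m_-=1$ for every
$t$. These trivial solutions are the $\oD$ surfaces.
\end{remark}

\begin{proposition}\label{prop:embedded}
If $a<b$ and $m_+=\rho=m_-$, then $S$ is the hexagon of a surface in $\cD$, and
this surface contains no vertical straight line.
\end{proposition}

\begin{proof}
By~\eqref{eq:level}, $X_1-X_2$ is strictly monotone on every level set of $X_3$.
Hence $X$ is injective and $S$ is embedded.

The harmonic function $X_1$ equals $A$, $-A$ and $0$ on three closed edges,
which contain all six vertices. Its normal derivative vanishes on the other
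three. By the maximum principle and Hopf's lemma, it takes its extreme values
only on the first three edges. So $|X_1|\le A$, with equality exactly on the two
edges listed in the table. The same holds for $|X_2|\le B$, and the rectangle
$h(H)$ gives the corresponding statement for $0\le X_3\le1$. Thus $S$ lies in
the box, meets each face in one edge, and generates a surface in $\cD$.

If that surface contained a vertical line, then $S$ would contain a vertical
segment. Along the segment the normal is horizontal, so its preimage is an arc
of the circle $|w|=\rho$. This arc is orthogonal to the level sets of $X_3$, so
$dh$ is real on it, while $dw/w$ is imaginary. Therefore $f(w)g(w)/w^2$ is real
on the arc. By the reflection principle, its zeros are permuted by
$w\mapsto\rho^2/\bar w$. This forces $p_1p_2=\rho^2=q_1q_2$, which is impossible
because $q<p$.
\end{proof}

\section{Folding the Period Integrals}
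\label{sec:fold}

Write $f(w)=w^2-\alpha w+p^2$ and $g(w)=w^2+\beta w+q^2$, and set
\[
  C(u)=2(p^2-q^2)u-\alpha(u^2-q^2)+\beta(p^2-u^2),\qquad
  s(u)=\frac{C(u)}{u^2-q^2}.
\]
Comparing coefficients of $w$, we obtain Richelot's identity in the form
\begin{equation}\label{eq:identity}
  (p^2-q^2)(w-u)^2=(u^2-q^2)f(w)+(p^2-u^2)g(w)-C(u)\,w .
\end{equation}

The next lemma holds for any monic quadratics $f$ with two distinct positive
roots and $g$ with two negative roots, provided that $p\ne q$. Its proof replaces
the two points $w$ and $p^2/w$ of $\Gamma_+$ by their center of mass $u$.

\begin{lemma}\label{lem:fold}
Let $U$ be the set of $u$ strictly between $p$ and $q$ with $s(u)>0$. For every
polynomial $\ell$ of degree at most one,
\[
  \int_{\Gamma_+}\frac{\ell(w)\,dw}{\sqrt{wf(w)g(w)}}
  =2\sqrt{|p^2-q^2|}\int_U\frac{\ell(u)\,du}{\sqrt{|(p^2-u^2)(u^2-q^2)C(u)|}} .
\]
\end{lemma}

\begin{proof}
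We have
\begin{equation}\label{eq:s}
  s(u)=(p^2-q^2)\frac{2u+\beta}{u^2-q^2}-\alpha-\beta,\qquad
  s'(u)=-\frac{2(p^2-q^2)\,g(u)}{(u^2-q^2)^2}.
\end{equation}
As $u$ moves from $q$ to $p$, the value $s$ therefore falls strictly from
$+\infty$ to $2p-\alpha<0$. So $s$ maps $U$ bijectively onto $(0,\infty)$. The
function $f(w)/w=w+p^2/w-\alpha$ does the same to each component of $\Gamma_+$.
Thus $u\in U$ corresponds to two points $w_1<w_2$, one in each component, with
$f(w)-sw=(w-w_1)(w-w_2)$. From $|ds|=(w_2-w_1)|dw_j|/w_j$ and $f(w_j)=sw_j$ we
get
\begin{equation}\label{eq:jacobian}
  \frac{|dw_j|}{\sqrt{w_jf(w_j)}}=\frac{|ds|}{(w_2-w_1)\sqrt s},\qquad j=1,2.
\end{equation}

Define $k\in(0,1)$ by $k^2=(p^2-u^2)/(p^2-q^2)$. Then~\eqref{eq:identity} reads
\[
  (w-u)^2-k^2g(w)=(1-k^2)(w-w_1)(w-w_2).
\]
At $w=u$ this gives $(u-w_1)(w_2-u)=k^2g(u)/(1-k^2)$, so that $w_1<u<w_2$. At
$w=w_j$ it gives $k\sqrt{g(w_j)}=|w_j-u|$. Since $\ell$ is affine,
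\[
  \sum_{j=1}^2\frac{\ell(w_j)}{\sqrt{g(w_j)}}
  =k\Big(\frac{\ell(w_1)}{u-w_1}+\frac{\ell(w_2)}{w_2-u}\Big)
  =\frac{k(w_2-w_1)\,\ell(u)}{(u-w_1)(w_2-u)}
  =\frac{(1-k^2)(w_2-w_1)\,\ell(u)}{k\,g(u)} .
\]
Multiply by~\eqref{eq:jacobian} and use~\eqref{eq:s}. The factors $w_2-w_1$ and
$g(u)$ cancel, and there remains $2\ell(u)\,|du|/(k\sqrt s\,|u^2-q^2|)$, which
is the asserted integrand.
\end{proof}

Now return to the polynomials~\eqref{eq:fg}, and let
\[
  \varphi_\pm(u)=\big|(p^2-u^2)(u^2-q^2)(r\mp u)(1\pm u)\big|^{-1/2}.
\]

\begin{corollary}\label{cor:means}
The two sides of the period condition are
\[
  m_+=\frac{\int_q^r u\,\varphi_+\,du}{\int_q^r\varphi_+\,du},\qquad
  m_-=\frac{\int_1^p u\,\varphi_-\,du}{\int_1^p\varphi_-\,du}.
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:fg}, $(w-r)^2$ and $(w+1)^2$ lie in the span of $f$ and $g$. The
polynomial $w$ does not, because $p\ne q$. Hence~\eqref{eq:identity} shows that
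$C(r)=C(-1)=0$, that is,
\[
  C(u)=(\alpha+\beta)(r-u)(1+u).
\]
So $U=(q,r)$, and the lemma with $\ell=1$ and $\ell=w$ gives $m_+$. For $m_-$,
apply the lemma to the pair $g(-w)$, $f(-w)$. This exchanges $(\alpha,p)$ with
$(\beta,q)$, turns $C(u)$ into $C(-u)$, and turns $U$ into $(1,p)$.
\end{proof}

\section{Existence and Uniqueness of Non-Trivial Solutions}
\label{sec:exist}

Fix $1<a<b$, and with them $1<r<p$. By~\eqref{eq:pqr}, the map $t\mapsto q$ is
an analytic diffeomorphism from $(b,\infty)$ onto $(0,1)$. We may thus regard
$m_\pm$ as functions of $q$. They are real analytic in $(p,q,r)$: an affine
substitution brings each integral in Corollary~\ref{cor:means} to the form
$\int_0^1F\,d\tau/\sqrt{\tau(1-\tau)}$, with $F$ jointly analytic in
$\tau\in[0,1]$ and the parameters. Both theorems rest on the following
proposition.

\begin{proposition}\label{prop:key}
The difference $m_+-m_-$ is negative for $q$ near $0$ and positive for $q$ near
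$1$. Moreover,
\begin{equation}\label{eq:monotone}
  \partial_qm_-<0<\partial_qm_+\qquad\text{for }0<q<1 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of the sign change]
We claim that $m_+-q\to0$ as $q\to0$, and that $m_--1\to0$ as $q\to1$. In either
case, let $\xi$ be the distance from $u$ to the left end of the interval of
integration. The density is $R/\sqrt{\xi(\xi+\delta)}$, where $\delta=2q$ or
$\delta=1-q$ tends to $0$, while $R$ stays above a positive constant and has
bounded integral. So the total mass, which is at least
$\int R\,d\xi/(\xi+\delta)$, tends to infinity. The first moment of $\xi$ is at
most $\int R\,d\xi$ and stays bounded. This proves the claim.

Near $q=0$ we conclude that $m_+<1<m_-$. As $q\to1$, we have $m_-\to1$, whereas
$m_+$ tends to the mean of a positive integrable density on $(1,r)$, which
exceeds $1$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:monotone}]
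We use Chebyshev's argument. Let $\varphi$ be a positive density on a fixed
interval, depending on $q$, with mean $m$. If $\psi=\partial_q\log\varphi$ is
bounded locally uniformly in $q$, then
\[
  \partial_qm\cdot\int\varphi\,du
  =\int(u-m)\big(\psi(u)-\psi(m)\big)\varphi\,du .
\]
So $\partial_qm$ is positive if $\psi$ is strictly increasing, and negative if
$\psi$ is strictly decreasing.

For $m_-$ we have $\psi=q/(u^2-q^2)$, which decreases on $(1,p)$. Hence
$\partial_qm_-<0$.

For $m_+$ we first move to the fixed interval $(0,\infty)$. Put
\[
  v=\frac1{r-u}-\frac1{r-q},\qquad
  d_e=\frac1{r-q}-\frac1{r-e}\quad\text{for }e=-p,-1,-q,p .
\]
Each of the four numbers $d_e$ is positive and has positive derivative in $q$.
Since
\[
  v=\frac{u-q}{(r-u)(r-q)},\qquad v+d_e=\frac{u-e}{(r-u)(r-e)},\qquad
  dv=\frac{du}{(r-u)^2},
\]
the measure $(r-u)\varphi_+\,du$ is a constant multiple of
$dv/\sqrt{v\prod_e(v+d_e)}$. The mean of $1/(r-u)$ for this measure is
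$1/(r-m_+)$. Writing $\bar v$ for the mean of $v$, we obtain
\[
  \frac1{r-m_+}=\frac1{r-q}+\bar v .
\]
For the density in $v$, the function
$\psi=-\frac12\sum_e(\partial_qd_e)/(v+d_e)$ is strictly increasing. So both
terms on the right have positive derivative in $q$, and $\partial_qm_+>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:unique} and~\ref{thm:main}]
By Proposition~\ref{prop:key}, $m_+-m_-$ has exactly one zero in $0<q<1$, and
this zero is simple. The implicit function theorem makes it, and hence $t$, a
real analytic function of $(a,b)$. This is Theorem~\ref{thm:unique}.

Take this $t$ and $\rho=m_+$. Proposition~\ref{prop:embedded} yields a surface
in $\cD$ without vertical lines for every $1<a<b$. Its Weierstrass data depend
analytically on $(a,b)$, so the surfaces vary continuously. Finally, the hexagon
with its labeled vertices determines the cross ratios of $-t,-a,-1,1,b,t$, and
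these determine $t$, $a$ and $b$. Different pairs $(a,b)$ thus give conformally
different labeled hexagons, and the family has two effective parameters.
\end{proof}

We close with a comparison that is not needed for the theorems.

\begin{remark}
Let $b\to a$ with $t$ fixed. Then $p,q,r\to1$, and
\[
  \frac{r-q}{p-q}\to\kappa_+=\frac{t^2(a^2-1)}{a^2(t^2-1)},\qquad
  \frac{p-1}{p-q}\to\kappa_-=\frac{t^2-a^2}{t^2-1}.
\]
In Corollary~\ref{cor:means}, substitute $u=q+(r-q)\sin^2\vartheta$ for $m_+$
and $u=p-(p-1)\sin^2\vartheta$ for $m_-$. This gives
\[
  \frac{m_+-m_-}{p-q}\to
  1-\frac{E(\kappa_+)}{K(\kappa_+)}-\frac{E(\kappa_-)}{K(\kappa_-)},
\]
where $K$ and $E$ are the complete elliptic integrals with parameter
$\kappa_\pm$. Setting the limit equal to zero, we recover the equation found
in~\cite[Section~5]{CW} for the curve along which the closure of $\oDD$ meets
$\oD$.
\end{remark}

\begin{thebibliography}{BDE10}

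\bibitem[BDE10]{BDE}
H.~W. Braden, A.~D'Avanzo and V.~Z. Enolski,
\emph{On charge-3 cyclic monopoles}, arXiv:1006.3408 (2010).

\bibitem[BM88]{BM}
J.-B. Bost and J.-F. Mestre,
\emph{Moyenne arithm\'etico-g\'eom\'etrique et p\'eriodes des courbes de genre 1
et 2}, Gaz. Math. \textbf{38} (1988), 36--64.

\bibitem[Che19]{Chen}
H.~Chen, \emph{Minimal twin surfaces}, Exp. Math. \textbf{28} (2019), 404--419.

\bibitem[CW21]{CW}
H.~Chen and M.~Weber, \emph{A new deformation family of Schwarz' D surface},
Trans. Amer. Math. Soc. \textbf{374} (2021), 2785--2803; arXiv:1804.01442.

\bibitem[Mee90]{Meeks}
W.~H. Meeks III, \emph{The theory of triply periodic minimal surfaces},
Indiana Univ. Math. J. \textbf{39} (1990), 877--936.

\bibitem[Ric37]{Richelot}
F.~J. Richelot, \emph{De transformatione integralium Abelianorum primi ordinis
commentatio}, J. Reine Angew. Math. \textbf{16} (1837), 221--341.

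\bibitem[Tra08]{Traizet}
M.~Traizet, \emph{On the genus of triply periodic minimal surfaces},
J. Differential Geom. \textbf{79} (2008), 243--275.

\end{thebibliography}

\end{document}
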